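\documentclass[nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Physics of Autoencoders:\\What a Bottleneck Can Learn About the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that an autoencoder trained on the two-dimensional Ising model recovers the magnetization, and such networks are often said to coarse grain their input. We prove precise versions of both statements, and we determine how much any autoencoder with a narrow bottleneck can learn. If the latent space carries $r$ nats per spin, then as $r\to0$ the largest fraction of the variance that can be reconstructed is asymptotic to $2\chi r$ above the critical temperature and to $Ar^{1/8}$ at it. Below it, this fraction exceeds $m_*^2$ by an amount of order $r\ln(1/r)$. Here $\chi$ is the susceptibility, $m_*$ is the spontaneous magnetization, and $A$ is a positive constant. At criticality, majority-rule block spins are optimal up to a constant factor. In the ordered phase, the logarithm comes from rare droplets.
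\end{abstract}

\maketitle

\section{Introduction}

Machine learning is now widely used to look for structure in physical data. One of its attractions is that a network forced to compress its input seems to keep the variables a physicist would have kept. It is worth knowing whether this is a habit of the networks that have been tried or a consequence of the physics of the data.

The usual test case is the Ising model. In their introduction to machine learning for physicists, Alexander, Bawabe, Friedman-Shaw and Toomey~\cite{source} argue that neural networks realize a renormalization group flow. As evidence they show numerically that an autoencoder with one latent neuron tracks the magnetization across the phase transition. Related experiments appear in \cite{Wang,Wetzel,Hu,Alexandrou}. More recently, Weinmann and Klopotek~\cite{WK} found that one-neuron networks level off at the loss of predicting the average spin, for all widths tested. Experiments like these cannot tell us whether another network would do better by learning something else.

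On the theoretical side, coarse graining has been related to Boltzmann machines~\cite{MS} and to the information a region shares with its distant surroundings~\cite{KJR,Gordon,KP}. These objectives differ from the reconstruction loss of an autoencoder. Biroli, Welling and Vitelli~\cite{BWV} use an information bound to explain why a variational autoencoder with a small latent space fails to reproduce the critical Ising distribution. The best achievable reconstruction error is the subject of rate-distortion theory~\cite{Berger}. The exact results there for Gibbs fields, due to Hajek and Berger~\cite{HB} and to Bassalygo and Dobrushin~\cite{BD}, concern nearly perfect reconstruction. We know of no earlier solution in the opposite limit, that of a narrow bottleneck.

A familiar method, principal component analysis, suggests what to expect. Gaussian data are best compressed by keeping the leading modes of the covariance matrix. With the Ising covariance and $r$ nats per spin, this recipe suggests a reconstructed variance of $2\chi r$ in the disordered phase, of order $r^{1/8}$ at criticality, and $m_*^2+O(r)$ in the ordered phase. However, Gaussian data are the \textit{hardest} to compress at a given covariance~\cite{Berger}, so these estimates put no ceiling on a nonlinear network. Our main result is that the first two are correct and the third is not. Let $G(r)$ be the largest fraction of the variance that any autoencoder can reconstruct on a large lattice. At fixed inverse temperature $\beta$, as $r\to0$,
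\begin{subequations}\label{main}
\begin{align}
G(r)&=(2\chi+o(1))\,r, &\beta&<\beta_c,\label{mainA}\\
G(r)&=(A+o(1))\,r^{1/8}, &\beta&=\beta_c,\label{mainB}\\
G(r)-m_*^2&\asymp r\ln(1/r), &\beta&>\beta_c,\label{mainC}
\end{align}
\end{subequations}
with $0<A<\infty$.\footnote{We write $f\asymp g$ for $cg\le f\le Cg$. The positive constants $c,C$ may change from line to line and depend only on $\beta$.} We also prove that every near-optimal autoencoder with a vanishing rate outputs the magnetization, and that at criticality an autoencoder gains almost nothing from lengths much shorter than $r^{-1/2}$.

In Section~\ref{AE} we define the problem. In Section~\ref{SM} we review the tools we need and bound the performance of every autoencoder by the free energy in a magnetic field. We apply this bound to the one-neuron experiment in Section~\ref{MAG} and to the critical point in Section~\ref{BS}. Section~\ref{DR} treats the ordered phase, and Section~\ref{CON} concludes. Two technical steps are in the Appendix.

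\section{Autoencoders}\label{AE}

Consider the zero-field Ising model on the infinite square lattice, with Boltzmann weight $\exp(\beta\sum_{\langle ij\rangle}\sigma_i\sigma_j)$. For $\beta>\beta_c$ we take the equal mixture of the plus and minus states. One data point $\sigma$ consists of the $N=L^2$ spins in an $L\times L$ window, and its magnetization is $M=N^{-1}\sum_i\sigma_i$. We write $|v|$ for the Euclidean norm, $\|v\|^2=|v|^2/N$, and $\one=(1,\dots,1)$. Brackets denote thermal averages, and $\E$ denotes an average over all randomness.

An \textbf{encoder} is any rule, possibly random, that produces a latent variable $z$ from $\sigma$. A \textbf{decoder} is any function $\hat\sigma(z)\in\mathbb R^N$. The loss is the mean squared error $\mathcal L=\E\|\sigma-\hat\sigma\|^2$, and we call $1-\mathcal L$ the \textbf{gain}. Setting $u=\E[\sigma|z]$, we have
\begin{equation}
1-\mathcal L=\E\|u\|^2-\E\|\hat\sigma-u\|^2,
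\end{equation}
so the best decoder is $u$ and its gain is $\E\|u\|^2$.

We measure the bottleneck by its \textbf{rate} $I(\sigma;z)/N$, where $I$ is the mutual information in nats. A latent variable with $n$ possible values has $I\le\ln n$. Let $G_L(r)$ be the supremum of the gain over autoencoders of rate at most $r$. It is nondecreasing in $r$. It is also concave, since we can choose between two autoencoders with a coin and record the coin in $z$.

We can tile the window with $b\times b$ squares and encode each one separately. The total information is at most the sum over squares, so $G_L(r)\ge(b\lfloor L/b\rfloor/L)^2G_b(r)$. The function in Eq.~\ref{main} is therefore well defined,
\begin{equation}
G(r)=\lim_{L\to\infty}G_L(r)=\sup_bG_b(r).\label{sup}
\end{equation}

\subsection*{Real-Valued Neurons}

A single real number can store all $N$ spins in its digits, so counting neurons does not by itself define a bottleneck. Reading those digits takes an extremely sensitive decoder, however. Suppose $z\in[-1,1]^k$ and
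\begin{equation}
\|\hat\sigma(z)-\hat\sigma(z')\|\le K\max_j|z_j-z_j'|.
\end{equation}
Round each neuron to an even grid with spacing at most $2/(KN)$ and at most $KN+2$ points. The output moves by at most $1/N$, and the rounded autoencoder has rate at most
\begin{equation}
r=\frac{k\ln(KN+2)}{N}.\label{neurons}
\end{equation}
This holds for any encoder. A ReLU, sigmoid or tanh decoder has $\ln K=O(\ln N)$ if its depth is fixed and its widths and weights are polynomial in $N$.

\section{Learning and the Free Energy}\label{SM}

If a latent variable predicts the spins well, then conditioning on it must move the system far from equilibrium. In this section we compute the least information needed to do so.

\subsection*{Review of Information Theory}

The information $I(X;z)$ is the average over $z$ of the relative entropy $D_z=D(P_{X|z}\|P_X)$. For any function $f$, the Gibbs variational principle states that
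\begin{equation}
\E[f(X)|z]\le D_z+\ln\E e^{f(X)},\label{DV}
\end{equation}
and we may choose a different $f$ for each $z$. Suppose a random vector obeys $\E e^{h\cdot(X-\E X)}\le e^{\kappa|h|^2/2}$ for all $h$. Taking $f=h\cdot(X-\E X)$ with $h=(\E[X|z]-\E X)/\kappa$ gives the standard bound~\cite{BG,RZ}
\begin{equation}
\E\big|\E[X|z]-\E X\big|^2\le2\kappa I(X;z).\label{subg}
\end{equation}
We will also use the chain rule, the data processing inequality~\cite{CT}, and, for $X=(X_1,\dots,X_n)$,
\begin{equation}
\sum_jI(X_j;z)\le I(X;z)+D\Big(P_X\Big\|\prod_jP_{X_j}\Big).\label{add}
\end{equation}
The last term vanishes when the $X_j$ are independent.

\subsection*{Review of the Ising Model}

Let $\Gamma(x)=\langle\sigma_0\sigma_x\rangle$ and $\chi=\sum_x\Gamma(x)$. Let $m(t)$ be the magnetization of the plus state when $t\sum_i\sigma_i$ is added to the exponent of the Boltzmann weight. As $t\downarrow0$ it decreases to $m_*$. The corresponding change in $\ln Z$ per spin is
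\begin{equation}
\psi(t)=\int_0^tm(s)\,{\rm d}s.
\end{equation}
We rely on the following known results.\footnote{Those quoted without a reference can be found in \cite{FV}.}
\begin{enumerate}
\item At zero field, averages of products of spins are nonnegative and increase with the couplings (Griffiths). In any field, spin covariances are nonnegative, and raising fields or boundary spins raises every $\langle\sigma_i\rangle$ (FKG).
\item The function $m(t)$ is concave for $t\ge0$ (GHS~\cite{GHS}).
\item At zero field, a sum of spins $S$ has $\langle S^4\rangle\le3\langle S^2\rangle^2$~\cite{Leb}. The function $\Gamma(x_1,x_2)$ is nonincreasing in $|x_1|$ and in $|x_2|$~\cite{MMS}.
\item On a finite graph with arbitrary fields and boundary spins, the covariance of two spins is at most its value with zero field and free boundary~\cite{DSS}. By the first fact, this is at most $\Gamma(i-j)$.
\item For $\beta<\beta_c$, $\Gamma$ decays exponentially and $m(t)\le\chi t$. We have $m_*=0$ for $\beta\le\beta_c$, and $m_*=(1-\sinh^{-4}2\beta)^{1/8}$ otherwise~\cite{MW}.
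\item At $\beta_c$, $\Gamma(x)\asymp(1+|x|)^{-1/4}$~\cite{MW,DCHN} and $m(t)\le Ct^{1/15}$~\cite{CGN1}.
\end{enumerate}

\subsection*{The Free Energy Bound}

We will use the output of the decoder as a magnetic field in Eq.~\ref{DV}. We thus need to control $F(h)=\ln\langle e^{h\cdot\sigma}\rangle$ for an arbitrary field $h$ on the window.

Expand $e^{h_i\sigma_i}=\cosh h_i+\sigma_i\sinh h_i$. By the Griffiths inequality, replacing every $h_i$ by $|h_i|$ can only increase $F$, so we may take $h\ge0$. Now switch the field on gradually, setting $h_i^t=\min(h_i,t)$. This field nowhere exceeds $t$, so FKG gives, for all but finitely many $t$,
\begin{equation}
\frac{{\rm d}F(h^t)}{{\rm d}t}=\sum_{i:\,h_i>t}\langle\sigma_i\rangle_{h^t}\le\sum_{i:\,h_i>t}m(t).
\end{equation}
Integrating gives $F(h)\le\sum_i\psi(|h_i|)$.\footnote{This step is in the spirit of Lorentz's rearrangement inequality~\cite{Lorentz}.} By GHS, $m(t)/t$ is nonincreasing, which means that $\psi(\sqrt x)$ is concave in $x$. Jensen's inequality then yields
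\begin{equation}
F(h)\le N\psi(\|h\|).\label{field}
\end{equation}

Take any autoencoder of rate at most $r$, and let $g=\E\|u\|^2$, which we may assume is positive. Apply Eq.~\ref{DV} with $f=h\cdot\sigma$ and $h=tu(z)/\sqrt g$. By Eq.~\ref{field},
\begin{equation}
\frac{t\|u\|^2}{\sqrt g}\le\frac{D_z}{N}+\psi\Big(\frac{t\|u\|}{\sqrt g}\Big).
\end{equation}
Averaging over $z$ and using the same concavity gives $t\sqrt g\le r+\psi(t)$. We have shown that \textit{at every temperature and for every window size,}
\begin{equation}
\sqrt{G_L(r)}\le\inf_{t>0}\frac{r+\psi(t)}{t}.\label{FE}
\end{equation}
In words, a gain $g$ requires at least as much information as the free energy cost of holding the magnet at magnetization $\sqrt g$. The derivation works in any dimension.

\subsection*{Example: The Disordered Phase}

For $\beta<\beta_c$ we have $\psi(t)\le\chi t^2/2$, and Eq.~\ref{FE} gives $G(r)\le2\chi r$.\footnote{This is the easy case. It also follows from Eq.~\ref{subg} and Newman's Gaussian inequality~\cite{Newman}.} To match it, take a window of side $b$ and let $z=\sqrt s\,M/\langle M^2\rangle^{1/2}+\xi$, where $\xi$ is standard Gaussian noise. Then $I\le\frac12\ln(1+s)\le s/2$, and the best linear estimate of $M\one$ has gain $\langle M^2\rangle s/(1+s)$. With $s=2rb^2$, Eq.~\ref{sup} gives
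\begin{equation}
G(r)\ge\frac{2r\,b^2\langle M^2\rangle}{1+2rb^2}.
\end{equation}
Since $b^2\langle M^2\rangle\to\chi$, dividing by $r$ and sending $r\to0$ and then $b\to\infty$ proves Eq.~\ref{mainA}.

\section{The Magnetization}\label{MAG}

We now return to the experiment of \cite{source}, where one network sees configurations from many temperatures. Draw $\beta$ from any fixed distribution on $(0,\infty)$, then draw $\sigma$ at that $\beta$. The encoder sees only $\sigma$, and its rate on this mixed data set is at most $r$. Our benchmark is the one-neuron autoencoder $z=M$, $\hat\sigma=M\one$, whose loss is $\mathcal L_M=1-\E M^2$.

What the latent variable knows beyond the magnetization is measured by
\begin{equation}
\Delta=\E\big\|\E[\sigma-M\one\,|\,z,M,\beta]\big\|^2.
\end{equation}
Treat the pair $(z,M)$ as a new latent variable, with rate $r_\beta$ and best gain $g_\beta$ at fixed $\beta$. We have $I(\sigma;z|\beta)\le I(\sigma,\beta;z)=I(\sigma;z)$, and $M$ takes $N+1$ values. Hence $\E r_\beta\le r'$, where $r'=r+N^{-1}\ln(N+1)$.

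Since $\psi(t)\le tm(t)$, Eq.~\ref{FE} gives $\sqrt{g_\beta}\le m(t)+r_\beta/t$. Both $g_\beta$ and $m(t)$ lie in $[0,1]$, so $g_\beta\le m(t)^2+2r_\beta/t$. Also $\E g_\beta=\E M^2+\Delta$, because $\sigma-M\one$ is orthogonal to $\one$. Therefore
\begin{equation}
\Delta+\E[M^2-m_*^2]\le\E[m(t)^2-m_*^2]+\frac{2r'}{t}.\label{Delta}
\end{equation}
Both terms on the left are nonnegative, since $M$ has mean $\pm m_*$ in the two pure states. If $N\to\infty$ and $r\to0$, we can take $t=\sqrt{r'}$, and the right side vanishes by dominated convergence.

Finally let $d=\E\|\hat\sigma-M\one\|^2$ and expand the loss around $M\one$. The vector $\hat\sigma-M\one$ is a function of $(z,M)$, so the Cauchy--Schwarz inequality bounds the cross term and gives $\mathcal L\ge\mathcal L_M+d-2\sqrt{\Delta d}$. It follows that $\mathcal L\ge\mathcal L_M-\Delta$ and that
\begin{equation}
\E\|\hat\sigma-M\one\|^2\le2(\mathcal L-\mathcal L_M)+4\Delta.
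\end{equation}

This proves the following. \textit{As $N\to\infty$, the smallest loss achievable at vanishing rate is $1-\E m_*^2$. Any sequence of autoencoders that reaches it satisfies $\E\|\hat\sigma-M\one\|^2\to0$.} By Eq.~\ref{neurons}, the same holds for one real neuron whenever $\ln K=o(N)$.

The limiting output has mean square $m_*^2$, which vanishes exactly for $\beta\le\beta_c$, so it marks the transition. Notice that it is the \textit{output} that must approach the magnetization. The neuron itself can be reparametrized without changing the loss. This is consistent with \cite{Alexandrou}, where the latent variable was found to change more steeply than $M$.

\section{Block Spins}\label{BS}

Throughout this section $\beta=\beta_c$. Here $\psi(t)\le Ct^{16/15}$, and choosing $t=r^{15/16}$ in Eq.~\ref{FE} gives $G_L(r)\le Cr^{1/8}$.

For a matching encoder we use Kadanoff's \textbf{block spins}~\cite{Kadanoff}, with the majority rule. Let $N^{-1}\ln2\le r\le\ln2$ and $\ell=\lceil\sqrt{(\ln2)/r}\,\rceil\le L$. Disjoint $\ell\times\ell$ blocks cover at least a quarter of the window. Record the sign of each block's magnetization $M_\ell$, breaking ties arbitrarily, which takes rate at most $r$. Decode each block as that sign times $\langle|M_\ell|\rangle$, and output zero elsewhere. By H\"older's inequality and the fourth moment bound, the gain per covered site is
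\begin{equation}
\langle|M_\ell|\rangle^2\ge\frac{\langle M_\ell^2\rangle^3}{\langle M_\ell^4\rangle}\ge\frac{\langle M_\ell^2\rangle}{3}\ge c\,\ell^{-1/4}.
\end{equation}
Thus \textit{majority rule is optimal up to a constant factor, and uniformly in $L$,}
\begin{equation}
G_L(r)\asymp r^{1/8},\qquad N^{-1}\ln2\le r\le\ln2.\label{crit}
\end{equation}
In the Appendix we show that $G(r)/r^{1/8}$ converges, which completes the proof of Eq.~\ref{mainB}.

As an example, consider $k\le N$ real neurons with $K$ polynomial in $N$. By Eq.~\ref{neurons} the gain is at most $C(k\ln N/N)^{1/8}$, while storing block averages already gains $c(k/N)^{1/8}$. Such a network can beat the best linear one by at most a factor $C(\ln N)^{1/8}$.

\subsection*{Every Autoencoder Coarse Grains}

Eq.~\ref{crit} leaves open whether a network could do equally well by storing fine detail. We now rule this out. Cut each side of the window into intervals of length at most $a$, which divides it into rectangular \textbf{cells}. Let $P$ be the projection that replaces each spin by its cell average. The part of the gain due to structure inside the cells is $\E\|(1-P)u\|^2$.

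We need one fact about boundary conditions, proved in the Appendix. Let $Q$ be a rectangle with sides at most $n$, and enlarge it by $s\ge\delta n$ sites in every direction to get $Q'$. For each $\delta>0$ there is a constant $C_\delta$ such that, for all configurations $\eta$,
\begin{equation}
\Pr(\sigma_Q=\eta\,|\,\text{spins outside }Q')\le C_\delta\Pr(\sigma_Q=\eta).\label{mix}
\end{equation}

Fix an integer $b$ with $a\le b\le L$. Merge consecutive intervals so that the cells form a grid of at most $N/b^2$ blocks $Q$, with sides between $b$ and $3b$. Enlarge each block by $s=b$. Give the blocks 16 colors according to their row and column modulo 4, so that enlarged blocks of one color neither overlap nor touch.

Fix a color, and let $\mathcal F$ denote all spins of the infinite lattice outside its enlarged blocks. With $v_Q=(1-P)\sigma_Q$, Jensen's inequality and orthogonality give
\begin{align}
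\E\big|\E[v_Q|z]\big|^2\le{}&\E\big|\E[v_Q|z,\mathcal F]-\E[v_Q|\mathcal F]\big|^2\nonumber\\
&+\E\big|\E[v_Q|\mathcal F]\big|^2.\label{split}
\end{align}

Consider the first term. Given $\mathcal F$, and in any additional field, the covariances of spins in $Q$ lie between $0$ and $\Gamma(i-j)$. Their matrix therefore has norm at most $Cb^{7/4}$. This matrix is the Hessian of $\ln\E[e^{h\cdot\sigma_Q}|\mathcal F]$, so Eq.~\ref{subg} applies conditionally, and the first term is at most $Cb^{7/4}I(\sigma_Q;z|\mathcal F)$. The blocks of our color are independent given $\mathcal F$, so by Eq.~\ref{add},
\begin{equation}
\sum_QI(\sigma_Q;z|\mathcal F)\le I(\sigma,\mathcal F;z)=I(\sigma;z)\le rN.
\end{equation}

For the second term we use the monotonicity of $\Gamma$, whose total variation along the row at height $x_2$ is at most $2\Gamma(0,x_2)$. The same holds for columns. Summing over at most $3b$ rows or columns, we find for neighbors $i,i'\in Q$ that
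\begin{equation}
\sum_{j\in Q}|\Gamma(i-j)-\Gamma(i'-j)|\le Cb^{3/4}.
\end{equation}
Let $\Gamma_Q$ be the covariance matrix of $\sigma_Q$. Sites in one cell are at most $2a$ steps apart, so the absolute row sums of $(1-P)\Gamma_Q$ are at most $Cab^{3/4}$. Those of $1-P$ are at most 2. The symmetric matrix $(1-P)\Gamma_Q(1-P)$ thus has norm at most $Cab^{3/4}$. By Eq.~\ref{mix}, every unit vector $e$ satisfies
\begin{equation}
\E[e\cdot v_Q|\mathcal F]^2\le C\langle(e\cdot v_Q)^2\rangle\le Cab^{3/4}.
\end{equation}
Taking $e$ along $\E[v_Q|\mathcal F]$ bounds the second term of Eq.~\ref{split} by $Cab^{3/4}$.

Summing over blocks and colors gives $\E\|(1-P)u\|^2\le C(rb^{7/4}+ab^{-5/4})$. If $r\ge1/N$ and $a\le r^{-1/2}$, then $b=\lceil(a/r)^{1/3}\rceil$ lies between $a$ and $L$. With this choice,
\begin{equation}
\E\|(1-P)u\|^2\le Cr^{1/8}\,(a\sqrt r)^{7/12}.\label{RG}
\end{equation}

To interpret this, build a new autoencoder that draws $z$ from its conditional law given $P\sigma$ and outputs $Pu(z)$. Its rate is no larger than before, and its gain is $\E\|Pu\|^2$. So \textit{any autoencoder can be replaced by one that reads and writes only cell averages, at a cost bounded by Eq.~\ref{RG}.} When $a\ll r^{-1/2}$ this cost is a vanishing fraction of the optimal gain. On the other hand, square cells of side $a\gg r^{-1/2}$ allow a gain of at most $\langle\|P\sigma\|^2\rangle\le Ca^{-1/4}\ll r^{1/8}$. The bottleneck therefore sets a coarse graining length of order $r^{-1/2}$.

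\section{Droplets}\label{DR}

For $\beta>\beta_c$ we write $\sigma=\epsilon\tau$, where $\tau$ is drawn from the plus state and $\epsilon$ is an independent fair sign. Storing $\epsilon$ takes one bit and gains $m_*^2$. Storing small fluctuations, as we did in the disordered phase, would add a term of order $r$. We can do better by storing the positions of rare \textbf{droplets} of the opposite phase. The information in a droplet scales with its perimeter, while its contribution to the gain scales with its area.

\subsection*{A Droplet Encoder}

Tile the window with $b\times b$ blocks, taking $L$ to be a multiple of $b$, and let $\bar\tau_Q$ be the average of $\tau$ over a block. Flipping the whole block reverses $\bar\tau_Q$ and changes only $4b$ bonds. Hence $p=\Pr(\bar\tau_Q\le0)$ obeys $p\ge e^{-8\beta b}(1-p)$, and so $p\ge\frac12e^{-8\beta b}$. Choose
\begin{equation}
b=\Big\lfloor\frac{\ln(1/r)}{16\beta}\Big\rfloor,\qquad q=\frac{rb^2}{2\ln(1/r)}\asymp r\ln\frac1r.
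\end{equation}
For small $r$ we have $er\le q\le\frac12\sqrt r\le p$.

Flag each block with $\bar\tau_Q\le0$ independently with probability $q/p$, so that its flag $z_Q$ equals one with probability $q$. The latent variable consists of $\epsilon$ and the flags.\footnote{Formally, the encoder samples these variables from their conditional law given $\sigma$.} Its entropy is at most
\begin{equation}
\ln2+\frac{N}{b^2}\,q\ln\frac eq\le\ln2+\frac{rN}{2},
\end{equation}
so the rate is at most $r$ for large $N$. Decode each block as the constant $\epsilon\,\E[\bar\tau_Q|z_Q]$. The gain is $m_*^2$ plus the variance of $\E[\bar\tau_Q|z_Q]$. This variable has mean $m_*$ and is nonpositive on a flagged block, so its variance is at least $qm_*^2$. This is the lower bound in Eq.~\ref{mainC}.

\subsection*{No Encoder Does Better}

For the upper bound we express the plus state in terms of independent variables, by a route also used in \cite{RS}. In the random-cluster representation~\cite{Grimmett}, $\tau$ equals $+1$ on the infinite cluster. On a finite cluster it equals a fair coin, which we attach to the cluster's lexicographically first site. The dual bonds form a subcritical random-cluster model. By Theorem~1 of Harel and Spinka~\cite{HS}, such a model is a translation-equivariant function of independent identically distributed variables. Moreover, each bond is determined by the variables within distance $n$, except with probability $Ce^{-cn}$. Group these variables and the coins into independent variables $U_j$, one per site.

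We can guess $\tau_i$ from the $U_j$ with $|j-i|_\infty\le b$. First determine the bonds within distance $b/3$ of $i$. Answer $+1$ if the cluster of $i$ reaches that distance, and answer with its coin otherwise. The guess fails only if some bond is undetermined, or if $i$ is surrounded by a dual circuit of diameter at least $\lfloor b/3\rfloor$. Both events have probability at most $Ce^{-cb}$, the second because dual connections decay exponentially. The conditional mean $\tau_i^{(b)}$ given these $U_j$ is at least as good as our guess, so
\begin{equation}
\E\big(\tau_i-\tau_i^{(b)}\big)^2\le Ce^{-cb}.\label{local}
\end{equation}

We now separate $\tau$ by length scale. For $b=1,2,4,\dots,B$ let $Y^b=\tau^{(b)}-\tau^{(b/2)}$, with the convention $\tau^{(1/2)}=m_*\one$. Then
\begin{equation}
\tau-m_*\one=\sum_bY^b+\big(\tau-\tau^{(B)}\big).\label{scales}
\end{equation}
Fix $b$, tile the plane with squares of side $2b$, and let $Y_Q$ be the restriction of $Y^b$ to the part of a square inside the window. Color the squares by the parities of their row and column. Within each of the four colors, the $Y_Q$ depend on disjoint sets of $U_j$ and so are independent.

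Each $Y_Q$ has mean zero and $|Y_Q|^2\le16b^2$. By Eq.~\ref{local}, $\E|Y_Q|^2\le16b^2\theta$ with $\theta=\min(1,Ce^{-cb})$. Set
\begin{equation}
\lambda=\frac{16b^2}{\ln(1+1/\theta)}\le Cb.
\end{equation}
Convexity of the exponential gives
\begin{equation}
\E e^{|Y_Q|^2/\lambda}\le1+\theta\big(e^{16b^2/\lambda}-1\big)=2.
\end{equation}
By a standard argument this implies $\E e^{h\cdot Y_Q}\le e^{\lambda|h|^2}$.\footnote{Put $y=\lambda|h|^2$. If $y\le1$, use $e^x\le x+e^{x^2}$ and Jensen's inequality to get the bound $2^y$. If $y>1$, use $h\cdot Y_Q\le y/2+|Y_Q|^2/(2\lambda)$ to get $\sqrt2\,e^{y/2}$. Each is at most $e^y$.}

Take any autoencoder of rate at most $r$ and reveal the sign to its decoder, so that it sees $w=(z,\epsilon)$. This can only raise the best gain, which becomes
\begin{equation}
m_*^2+\E\big\|\E[\tau-m_*\one|w]\big\|^2.
\end{equation}
Since $\epsilon$ is independent of $U$, we have $I(U;w)=I(U;z|\epsilon)\le I(\sigma;z)\le rN$. Applying Eqs.~\ref{subg} and~\ref{add} to each color gives $\E\|\E[Y^b|w]\|^2\le Cbr$. The triangle inequality in Eq.~\ref{scales} now yields
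\begin{align}
\sqrt{G(r)-m_*^2}&\le\sum_bC\sqrt{br}+Ce^{-cB}\nonumber\\
&\le C\sqrt{Br}+Ce^{-cB}.
\end{align}
Choose $B\asymp\ln(1/r)$ large enough that $e^{-cB}\le\sqrt r$. This proves the upper bound in Eq.~\ref{mainC}. \textit{In the ordered phase, the droplet encoder achieves the optimal gain beyond $m_*^2$, up to a constant factor.}

\section{Conclusion}\label{CON}

We began by bounding the performance of any autoencoder by the free energy in a uniform field. For the experiment of \cite{source}, this showed that a near-optimal network with a vanishing rate has to output the magnetization. At the critical point, the same bound turned the magnetic exponent $1/15$ into the scaling law $r^{1/8}$, and we saw that the gain comes from lengths of order $r^{-1/2}$. In the ordered phase, we found that storing rare droplets beats the Gaussian prediction by a logarithm, and that no encoder improves on this order.

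These results describe what autoencoders can achieve on the true distribution. They do not show that gradient descent on a finite data set reaches the optimum. We have also not computed the amplitude $A$ or the constant in Eq.~\ref{mainC}, which the droplet picture suggests is set by the surface tension. It would be interesting to learn whether a trained network finds the droplets, given how rarely they appear in its data.

\begin{thebibliography}{99}
\bibitem{source} S.~Alexander, S.~Bawabe, B.~Friedman-Shaw and M.~W.~Toomey, \textit{The Physics of Machine Learning: An Intuitive Introduction for the Physical Scientist}, arXiv:2112.00851.
\bibitem{Wang} L.~Wang, Phys. Rev. B \textbf{94}, 195105 (2016).
\bibitem{Wetzel} S.~J.~Wetzel, Phys. Rev. E \textbf{96}, 022140 (2017).
\bibitem{Hu} W.~Hu, R.~R.~P.~Singh and R.~T.~Scalettar, Phys. Rev. E \textbf{95}, 062122 (2017).
\bibitem{Alexandrou} C.~Alexandrou, A.~Athenodorou, C.~Chrysostomou and S.~Paul, Eur. Phys. J. B \textbf{93}, 226 (2020).
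\bibitem{WK} M.~Weinmann and M.~Klopotek, arXiv:2607.10285.
\bibitem{MS} P.~Mehta and D.~J.~Schwab, arXiv:1410.3831.
\bibitem{KJR} M.~Koch-Janusz and Z.~Ringel, Nat. Phys. \textbf{14}, 578 (2018).
\bibitem{Gordon} A.~Gordon, A.~Banerjee, M.~Koch-Janusz and Z.~Ringel, Phys. Rev. Lett. \textbf{126}, 240601 (2021).
\bibitem{KP} A.~G.~Kline and S.~E.~Palmer, arXiv:2107.13700.
\bibitem{BWV} M.~Biroli, M.~Welling and V.~Vitelli, arXiv:2606.08694.
\bibitem{Berger} T.~Berger, \textit{Rate Distortion Theory} (Prentice-Hall, 1971).
\bibitem{HB} B.~Hajek and T.~Berger, Ann. Probab. \textbf{15}, 1112 (1987).
\bibitem{BD} L.~A.~Bassalygo and R.~L.~Dobrushin, Probl. Inf. Transm. \textbf{23}, 1 (1987).
\bibitem{BG} S.~G.~Bobkov and F.~G\"otze, J. Funct. Anal. \textbf{163}, 1 (1999).
\bibitem{RZ} D.~Russo and J.~Zou, \textit{Controlling bias in adaptive data analysis using information theory}, AISTATS (2016).
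\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \textit{Elements of Information Theory}, 2nd ed. (Wiley, 2006).
\bibitem{FV} S.~Friedli and Y.~Velenik, \textit{Statistical Mechanics of Lattice Systems} (Cambridge, 2017).
\bibitem{GHS} R.~B.~Griffiths, C.~A.~Hurst and S.~Sherman, J. Math. Phys. \textbf{11}, 790 (1970).
\bibitem{Leb} J.~L.~Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974).
\bibitem{MMS} A.~Messager and S.~Miracle-Sol\'e, J. Stat. Phys. \textbf{17}, 245 (1977).
\bibitem{DSS} J.~Ding, J.~Song and R.~Sun, Probab. Theory Relat. Fields \textbf{186}, 477 (2023), arXiv:2107.09243.
\bibitem{MW} B.~M.~McCoy and T.~T.~Wu, \textit{The Two-Dimensional Ising Model} (Harvard, 1973).
\bibitem{DCHN} H.~Duminil-Copin, C.~Hongler and P.~Nolin, Commun. Pure Appl. Math. \textbf{64}, 1165 (2011).
\bibitem{CGN1} F.~Camia, C.~Garban and C.~M.~Newman, Probab. Theory Relat. Fields \textbf{160}, 175 (2014), arXiv:1205.6612.
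\bibitem{Lorentz} G.~G.~Lorentz, Amer. Math. Monthly \textbf{60}, 176 (1953).
\bibitem{Newman} C.~M.~Newman, Z. Wahrsch. Verw. Gebiete \textbf{33}, 75 (1975).
\bibitem{Kadanoff} L.~P.~Kadanoff, Physics \textbf{2}, 263 (1966).
\bibitem{RS} G.~Ray and Y.~Spinka, arXiv:1908.09056.
\bibitem{Grimmett} G.~Grimmett, \textit{The Random-Cluster Model} (Springer, 2006).
\bibitem{HS} M.~Harel and Y.~Spinka, Electron. J. Probab. \textbf{27} (2022), arXiv:1808.02333.
\bibitem{CGN2} F.~Camia, C.~Garban and C.~M.~Newman, Ann. Probab. \textbf{43}, 528 (2015).
\end{thebibliography}

\onecolumngrid
\appendix
\section*{Appendix: Two Steps at the Critical Point}

\subsection*{The Influence of Boundary Conditions}

Here we prove Eq.~\ref{mix}, which is a spin version of the usual mixing property of the critical random-cluster model. Let $Z(\eta,\xi)$ be the partition function of the ring $Q'\setminus Q$, with spins $\eta$ inside it and $\xi$ outside it. Define
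\[
W(\eta,\xi)=\ln\frac{Z(\eta,\xi)\,Z(-,-)}{Z(\eta,-)\,Z(-,\xi)}.
\]
The boundary spins act as fields on the ring, so we may vary them continuously in $[-1,1]$. By FKG, $\partial_{\eta_i}\partial_{\xi_j}\ln Z\ge0$. Thus $W$ is nondecreasing in every argument, and $0\le W\le W(+,+)$. Since $\Pr(\eta|\xi)$ is proportional to $\Pr(\eta|-)e^{W(\eta,\xi)}$, any two boundary conditions satisfy
\[
\frac{\Pr(\eta|\xi)}{\Pr(\eta|\xi')}\le e^{2W(+,+)}=\left(\frac{Z(+,+)}{Z(+,-)}\right)^4,
\]
where the equality uses spin flip symmetry.

In the random-cluster model on the ring with both boundaries wired together, $Z(+,-)/Z(+,+)$ is the probability that no open path joins the two boundaries. The theorem of \cite{DCHN} states that, at criticality, a rectangle of bounded aspect ratio is crossed with probability bounded below, uniformly in its size and boundary conditions. By duality the same holds for dual crossings. Dual crossings of the four sides of the ring form a circuit that blocks every open path. The FKG inequality for bonds then gives $Z(+,-)/Z(+,+)\ge c_\delta>0$. (If $s$ is bounded then so is the ring, and this is immediate.) Averaging over $\xi'$ proves Eq.~\ref{mix} with $C_\delta=c_\delta^{-4}$.

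\subsection*{Existence of the Amplitude}

We first fix the total information $R\ge1$ and show that the limit
\[
\mathcal G(R)=\lim_{b\to\infty}b^{1/4}G_b(R/b^2)
\]
exists. Divide the window of side $b$ into $n^2$ nearly equal cells, where $2\sqrt R\le n\le b$. Let $X_b$ be the vector with one entry $b^{-7/8}|J|^{-1/2}\sum_{i\in J}\sigma_i$ for each cell $J$, so that $b^{1/4}\|Pu\|^2=|\E[X_b|z]|^2$. For a random vector $X$, let $V(X)$ be the supremum of $\E|\E[X|z]|^2$ subject to $I(X;z)\le R$. Data processing and Eq.~\ref{RG}, with $a=\lceil b/n\rceil$, give
\[
V(X_b)\le b^{1/4}G_b(R/b^2)\le V(X_b)+CR^{5/12}n^{-7/12}.
\]

Camia, Garban and Newman~\cite{CGN2} proved that the field $b^{-15/8}\sum_i\sigma_i\delta_{i/b}$ converges in law as a random distribution on the plane. The bound $\Gamma(x)\le C(1+|x|)^{-1/4}$ lets us replace the indicator of a cell by a smooth function, with arbitrarily small mean square error for large $b$. So $X_b$ converges in law, at fixed $n$, to some $X$. Its fourth moments are bounded, and hence there are couplings with $\E|X_b-X|^2\to0$.

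Given a coupling of two vectors, an encoder for one serves as an encoder for the other, with no more information. The triangle inequality then gives
\[
\big|\sqrt{V(X_b)}-\sqrt{V(X)}\big|^2\le\E|X_b-X|^2\to0.
\]
The upper and lower limits of $b^{1/4}G_b(R/b^2)$ thus differ by at most $CR^{5/12}n^{-7/12}$. Since $n$ is arbitrary, $\mathcal G(R)$ exists.

Now define
\[
A=\sup_{R\ge1}R^{-1/8}\,\mathcal G(R),
\]
which is positive and finite by Eq.~\ref{crit}. Taking $b=\lceil\sqrt{R/r}\,\rceil$ in Eq.~\ref{sup} gives $G(r)\ge G_b(R/b^2)$, and so $\liminf_{r\to0}r^{-1/8}G(r)\ge A$.

For the reverse inequality, fix $\delta>0$ and $b>1/\delta$. Place $b\times b$ squares periodically, with gaps of $s=\lceil\delta b\rceil$ sites between them. They cover a fraction $\rho=b^2/(b+s)^2>(1+2\delta)^{-2}$ of the plane. A large window contains $\nu=(1+o(1))\rho N/b^2$ of them. By Eq.~\ref{mix}, their joint law is at most $C_\delta^{\nu}$ times the product of their marginals. For an autoencoder of rate at most $r$, Eq.~\ref{add} therefore gives $\sum_QI(\sigma_Q;z)\le rN+\nu\ln C_\delta$.

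Averaging over translates of the pattern, we can choose one for which the first inequality below holds. The second follows from the definition and concavity of $G_b$:
\[
\rho\big(N\,\E\|u\|^2-4bL\big)\le\sum_Q\E|u_Q|^2\le\nu b^2\,G_b\!\left(\frac{rN+\nu\ln C_\delta}{\nu b^2}\right).
\]
Letting $L\to\infty$, we obtain $G(r)\le G_b\big((1+2\delta)^2r+b^{-2}\ln C_\delta\big)$. Finally take $b=\lfloor\sqrt{R/r}\rfloor$ and $R'=(1+2\delta)^2R+\ln C_\delta$. Then $G(r)\le G_b(R'/b^2)$ for small $r$, and
\[
\limsup_{r\to0}r^{-1/8}G(r)\le R^{-1/8}\,\mathcal G(R')\le A\,(R'/R)^{1/8}.
\]
Sending $R\to\infty$ and then $\delta\to0$ proves Eq.~\ref{mainB}.

\end{document}
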